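\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{perspective}[theorem]{Perspective}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\diam}{diam}
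\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\upp}{up}

\title{Faces and Diameters of Generalized Permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized permutahedra are the polytopes whose normal fans coarsen the braid fan, or equivalently the base polytopes of submodular functions. They include the permutreehedra, quotientopes, nestohedra, and matroid polytopes. We study for this whole family the two classical extremal problems on polytopes: how many faces, and how large a diameter, are possible with $N$ facets in $\RR^n$?

We first prove an upper bound theorem. For $N\geq n$ there are at most $(12\ln(\ee N/n))^n$ nonempty faces, whereas an arbitrary polytope can have about $(N/n)^{n/2}$. We then prove that the diameter is $O(n\log N\log^2 n)$. Thus every generalized permutahedron with polynomially many facets has near-linear diameter. For a simple generalized permutahedron, $\log N$ can be replaced by the largest dimension of a face that is a permutahedron. Permutreehedra show, for all $2n\leq N\leq 2^n$, that the first bound is optimal up to the constant $12$ and the second up to a power of $\log n$. The bounds on vertices and on the diameter extend to Coxeter types $B$ and $D$.
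\end{abstract}

\section*{Introduction}

\subsection*{Context}

This paper belongs to geometric combinatorics. It concerns the polytopes that realize combinatorial families related to permutations, and asks how their number of facets constrains the size and the flip distances of those families.

\subsubsection*{Permutreehedra}

The \defn{permutrees} of Pilaud and Pons~\cite{PP18} interpolate between permutations, binary trees, and binary sequences. Their rotation graphs are the graphs of the \defn{permutreehedra}, which are obtained from the permutahedron by removing facets. These polytopes are a main subject of the thesis of Tamayo Jim\'enez~\cite{T23}, which is our starting point. The three basic ones in $\RR^n$ behave as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
 & facets & vertices & diameter\\\hline
cube & $2n-2$ & $2^{n-1}$ & $n-1$\\
associahedron & $\binom{n+1}{2}-1$ & $\frac{1}{n+1}\binom{2n}{n}$ & $2n-6$\\
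permutahedron & $2^n-2$ & $n!$ & $\binom n2$
\end{tabular}
\end{center}
The value $2n-6$ holds for $n\geq 11$~\cite{STT88,P14}. In this table, factorial growth and quadratic diameter appear only together with exponentially many facets. We show that this is a general law, which needs neither trees nor lattices.

\subsubsection*{Generalized Permutahedra}

The natural setting is that of \defn{generalized permutahedra}~\cite{P09,PRW08,AA23}, known in optimization as base polytopes of \defn{submodular functions}~\cite{E70,F05}. Besides permutreehedra, they include matroid polytopes, graphical zonotopes, nestohedra, and the \defn{quotientopes} that realize all lattice quotients of the weak order on permutations~\cite{PS19}. Their faces have been enumerated for many particular families, see~\cite{PRW08}. In general, the braid fan bounds the number of vertices by $n!$, and McMullen's \defn{Upper Bound Theorem}~\cite{M70} bounds it in terms of the number $N$ of facets. For $N\geq 2n$ the latter bound is at least $(N/n)^{n/2-1}$. Already for $N=n^2$, the two bounds allow $n^{n/2-1}$ vertices.

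\subsubsection*{Diameters}

The \defn{diameter} of a polytope is that of its graph. Sorting by adjacent transpositions shows that a generalized permutahedron has diameter at most $\binom n2$. A bound of \defn{Hirsch type}, that is, linear in $N$, says nothing more once $N\geq n^2$. Paths on polymatroids were studied by Topkis~\cite{T92}, and Cardinal and Steiner~\cite{CS23} showed that finding shortest paths on base polytopes is NP-hard even with $O(n)$ facets. Finer estimates are known for associahedra~\cite{STT88,P14}, for tree associahedra~\cite{CLP18}, and for graph associahedra~\cite{MP15,CPV22}. They rely on the description of the vertices by trees. We know of no earlier subquadratic bound for all generalized permutahedra with $n^2$ facets.

\subsection*{Contributions}

Let $P\subset\RR^n$ be a generalized permutahedron with at most $N$ facets, where $N\geq n$. We prove the following.
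\begin{itemize}
\item The number of nonempty faces of $P$ is at most
\[
\big(12\ln(\ee N/n)\big)^n \qquad\text{(Theorem~\ref{thm:faces}).}
\]
\item The diameter of $P$ is at most
\[
(20\log_2N+8)\,n\,(1+\ln n)^2 \qquad\text{(Theorem~\ref{thm:diameter}).}
\]
\item If $P$ is simple and no face of dimension greater than $p$ is combinatorially a permutahedron, then the diameter is at most $(20p+28)\,n\,(1+\ln n)^2$, whatever the number of facets (Corollary~\ref{cor:simple}).
\item For all $2n\leq N\leq 2^n$, some permutreehedron with at most $N$ facets has at least $(\frac1{36}\ln(\ee N/n))^n$ vertices and diameter at least $\frac{n-1}4\log_2(N/n)$ (Theorem~\ref{thm:sharp}).
\item Up to the constants, the bounds on vertices and diameter in terms of $N$ also hold in Coxeter types $B$ and $D$ (Theorem~\ref{thm:typeB}).
\end{itemize}
Hence the maximal number of faces is $\Theta(\log(N/n))^n$. For the maximal diameter a gap remains, of a factor $O(\log^2n)$ when $N\geq n^2$ and $O(\log^3n)$ in general.

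The only facts on generalized permutahedra used for the upper bounds are the standard ones recalled in Section~\ref{sec:prelim}. Two ideas come from elsewhere. Joining two vertices by shadow paths through a random objective follows Dadush and H\"ahnle~\cite{DH16}, see also~\cite{BR13}. Labeling a growing set by its least element in a random order is a device of Cohen~\cite{C97}. The main new step is the double counting of Section~\ref{sec:collisions}, which bounds the number of walls that such a path crosses.

\subsection*{Outline}

Section~\ref{sec:prelim} recalls the faces of base polytopes and gives a way to produce facets. Section~\ref{sec:faces} counts faces, and can be skipped by a reader who only wants the diameter. Section~\ref{sec:thetas} introduces \defn{thetas}, which force many facets and, in the simple case, large permutahedral faces. Section~\ref{sec:collisions} shows that in the absence of a wide theta, moving one coordinate of a random objective crosses few walls on average. Section~\ref{sec:diameter} turns this into short paths. Sections~\ref{sec:sharp} and~\ref{sec:typeB} treat the lower bounds and the other Coxeter types, and Section~\ref{sec:perspectives} lists what is left open.

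\section{Preliminaries}\label{sec:prelim}

Throughout, $E$ is a set with $n\geq2$ elements and $(\be_i)_{i\in E}$ is the standard basis of $\RR^E$. For $S\subseteq E$ we write $\bx(S):=\sum_{i\in S}x_i$ and $S+i:=S\cup\{i\}$, and we denote by $\mathbf 1_S$ the indicator vector of $S$. A word without repeated letters also stands for its set of letters.

\subsection{Submodular Functions}

\begin{definition}
A function $f:2^E\to\RR$ with $f(\emptyset)=0$ is \defn{submodular} if $f(S)+f(T)\geq f(S\cup T)+f(S\cap T)$ for all $S,T\subseteq E$. Its \defn{base polytope} is
\[
P(f):=\{\bx\in\RR^E : \bx(E)=f(E)\text{ and }\bx(S)\leq f(S)\text{ for all }S\subseteq E\}.
\]
For disjoint $S,B\subseteq E$, the \defn{minor} $f_{S,B}$ is the submodular function on $B$ given by $f_{S,B}(X):=f(S\cup X)-f(S)$.
\end{definition}

Base polytopes are exactly the polytopes whose edges are parallel to vectors $\be_i-\be_j$, and exactly those whose normal fans coarsen the braid fan~\cite[Thm.~12.3]{AA23}. We call them \defn{generalized permutahedra}.

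\begin{proposition}[{\cite{E70}, \cite[\S3]{F05}}]\label{prop:standard}
Let $P=P(f)$.
\begin{enumerate}
\item Let $\mathbf c\in\RR^E$ have level sets $B_1,\ldots,B_r$, listed by decreasing value, and let $S_t:=B_1\cup\cdots\cup B_t$. The face of $P$ maximizing $\mathbf c$ is
\[
\{\bx\in P : \bx(S_t)=f(S_t)\text{ for all }t\}=\prod_{t=1}^r P(f_{S_{t-1},B_t}).
\]
In particular, $f(S)$ is the maximum of $\bx(S)$ on $P$.
\item There is a unique partition of $E$ such that $\bx(X)$ is constant on $P$ if and only if $X$ is a union of its blocks. The polytope $P$ is the product of the $P(f_{\emptyset,B})$ over the blocks $B$, and the factor on $B$ has dimension $|B|-1$.
\end{enumerate}
\end{proposition}

\begin{definition}
The blocks in (2) are the \defn{components} of $P$, and $P$ is \defn{connected} if it has only one. A set $S$ is \defn{tight} at $\bx\in P$ if $\bx(S)=f(S)$, and $P_S$ denotes the face on which $S$ is tight.
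\end{definition}

Faces are again generalized permutahedra, so they too have components. A polytope has the same direction space as the span of its edges. Therefore the components of $P$ are those of the graph on $E$ joining $i$ and $j$ when some edge of $P$ is parallel to $\be_i-\be_j$.

\begin{definition}
Two distinct elements $i,j\notin S$ are \defn{dependent given $S$} if
\[
f(S+i)+f(S+j)>f(S+i+j)+f(S).
\]
\end{definition}

The name follows the conditional independence point of view of~\cite{MPSSW09}.

\begin{remark}\label{rem:edges}
By Proposition~\ref{prop:standard}, a word $w$ listing $E$ defines a vertex $\bv(w)$, in which the letter $i$ following the prefix $\alpha$ has coordinate $f(\alpha+i)-f(\alpha)$. Every vertex is of this form. If $i$ and $j$ are dependent given $\alpha$, then $\bv(\alpha ij\beta)$ and $\bv(\alpha ji\beta)$ are the ends of an edge parallel to $\be_i-\be_j$. Otherwise they are equal. Every edge arises in this way, since its normal cone contains a wall of the braid fan.
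\end{remark}

\subsection{Lower and Upper Graphs}

We record the components of the faces $P_S$ with two families of graphs.

\begin{definition}
The \defn{lower graph} $G^-(C)$ of $C\subseteq E$ joins two elements of $C$ if they are dependent given some subset of $C$. The \defn{upper graph} $G^+(D)$ of $D\subseteq E$ joins two elements of $D$ if they are dependent given some superset of $E\setminus D$.
\end{definition}

Both constructions are \defn{monotone}: if $C\subseteq C'$, then $G^-(C)$ is a subgraph of $G^-(C')$ and $G^+(C)$ is a subgraph of $G^+(C')$. We use this constantly.

\begin{lemma}\label{lem:graphs}
Let $S\subseteq E$ and $D:=E\setminus S$.
\begin{enumerate}
\item The components of $P_S$ are those of $G^-(S)$ together with those of $G^+(D)$.
\item If $X$ is a union of components of $G^-(S)$ (resp.\ $G^+(D)$), then $X$ (resp.\ $E\setminus X$) is tight on $P_S$.
\item If $X$ is a component of $G^-(S)$ (resp.\ $G^+(D)$), then $G^-(X)$ (resp.\ $G^+(X)$) is connected.
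\end{enumerate}
\end{lemma}

\begin{proof}
We have $P_S=P(f_{\emptyset,S})\times P(f_{S,D})$, and Remark~\ref{rem:edges} applied to the two factors gives (1).

Let $X$ be a union of components of $G^-(S)$. Then $\bx(X)$ is constant on $P(f_{\emptyset,S})$, so this polytope equals its face maximizing $\mathbf 1_X$. Hence $X$ is tight on it and its factor on $X$ is $P(f_{\emptyset,X})$. If $X$ is a single component, this factor is connected, and so is $G^-(X)$.

Let $X$ be a union of components of $G^+(D)$. In the same way $P(f_{S,D})$ equals its face maximizing $\mathbf 1_{D\setminus X}$. Hence $\bx(D\setminus X)=f(E\setminus X)-f(S)$ on it and its factor on $X$ is $P(f_{E\setminus X,X})$. This gives the remaining claims.
\end{proof}

The next lemma is our only source of facets.

\begin{lemma}\label{lem:facet}
Let $P$ be connected, let $K\neq\emptyset$ be such that $G^-(K)$ is connected, and let $Y$ be a component of $G^+(E\setminus K)$. Put $A:=E\setminus Y$. Then $P_A$ is a facet with components $A$ and $Y$, and $P_K\subseteq P_A$.
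\end{lemma}

\begin{proof}
By Lemma~\ref{lem:graphs}, we have $P_K\subseteq P_A$ and $G^+(Y)$ is connected. It remains to see that $G^-(A)$ is connected. If not, it has a component $X$ disjoint from $K$. This set is tight on $P_A$ and hence on $P_K$. In particular $\bx(X)$ is constant on $P_K$, so $X$ is a union of components of $G^+(E\setminus K)$. Then $E\setminus X$ is tight on $P_K$ as well, which gives $f(X)+f(E\setminus X)=f(E)$. Thus $\bx(X)$ is constant on all of $P$, contradicting that $P$ is connected.
\end{proof}

Different sets $A$ obtained in this way give different facets. Indeed, the facet determines the pair $\{A,Y\}$, and $A$ is the member whose coordinate sum is maximal on it.

\section{Counting Faces}\label{sec:faces}

We describe a face in two steps. A short list of facets performs all the cuts into large pieces. What remains is then broken into small pieces by a single ordered partition with three blocks.

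\begin{definition}
Fix an integer $s\geq1$. A nonempty face $F$ of $P$ is \defn{coarse} if each of its components either is a component of $P$ or has at least $s$ elements.
\end{definition}

\begin{lemma}\label{lem:coarse}
If $P$ has at most $N$ facets and $N\geq n$, then it has at most $(\ee Ns/n)^{n/s}$ coarse faces.
\end{lemma}

\begin{proof}
The codimension of $F$ in $P$ is the difference between their numbers of components. For a coarse face this is at most $n/s$. A face of codimension $r$ is an intersection of $r$ facets, and $\sum_{r\leq m}\binom Nr\leq(\ee N/m)^m$ for all real $0<m\leq N$.
\end{proof}

\begin{lemma}\label{lem:three_blocks}
For every nonempty face $H$ of $P$ there are a coarse face $F$ and a decomposition $E=I\sqcup M\sqcup J$ such that the face $F'$ of $F$ maximizing $2\cdot\mathbf 1_I+\mathbf 1_M$ has the following properties:
\begin{enumerate}
\item $H\subseteq F'$, and $H$ and $F'$ have the same factor on $M$,
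\item every component of $F'$ contained in $I\cup J$ has fewer than $s$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
As $P$ is coarse, there is an inclusion-minimal coarse face $F$ containing $H$. Write $F=\prod_BF_B$ and $H=\prod_BH_B$, where $B$ runs over the components of $F$. We define $I$, $M$, and $J$ separately inside each $B$. If $|B|<s$, we put all of $B$ in $I$.

Suppose that $|B|\geq s$, and take lower and upper graphs with respect to the connected generalized permutahedron $F_B$. Let $(B_1,\ldots,B_r)$ be an ordered partition of $B$ that defines its face $H_B$, and let $S_t:=B_1\cup\cdots\cup B_t$. As $G^-(B)$ is connected, there is a least $t$ such that $G^-(S_t)$ has a component $K$ with $|K|\geq s$. We put $S_{t-1}$ in $I$, the block $B_t$ in $M$, and $B\setminus S_t$ in $J$. Property (1) follows from Proposition~\ref{prop:standard}. The components of $F'$ inside $S_{t-1}$ are those of $G^-(S_{t-1})$, and have fewer than $s$ elements by the choice of $t$.

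The components of $F'$ inside $B\setminus S_t$ are those of $G^+(B\setminus S_t)$. Each lies in a component $Y$ of $G^+(B\setminus K)$. By Lemmas~\ref{lem:graphs} and~\ref{lem:facet},
\[
H_B\subseteq (F_B)_{S_t}\subseteq (F_B)_K\subseteq (F_B)_{B\setminus Y},
\]
and the last face is a facet of $F_B$ with components $B\setminus Y\supseteq K$ and $Y$. If $|Y|\geq s$, replacing $F_B$ by this facet would give a smaller coarse face containing $H$. Therefore $|Y|<s$, which proves (2).
\end{proof}

\begin{theorem}\label{thm:faces}
A generalized permutahedron in $\RR^n$ with at most $N$ facets, where $N\geq n$, has at most $\big(12\ln(\ee N/n)\big)^n$ nonempty faces.
\end{theorem}

\begin{proof}
Let $L:=\ln(\ee N/n)\geq1$ and $s:=\lceil L\rceil$. By Lemma~\ref{lem:three_blocks}, a face is determined by a coarse face $F$, one of $3^n$ decompositions of $E$, and a nonempty face of each connected factor of $F'$ on $I\cup J$. A factor on $m$ elements has at most $m^m$ nonempty faces, since they come from ordered partitions. Here $m\leq s-1\leq L$, so the last choice can be made in at most $L^n$ ways. By Lemma~\ref{lem:coarse}, the number of choices for $F$ is at most $(\ee^{L/s}s^{1/s})^n\leq(\ee^{1+1/\ee})^n$. We finish since $3\,\ee^{1+1/\ee}<12$.
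\end{proof}

\begin{example}
A generalized permutahedron with polynomially many facets has $O(\log n)^n$ faces. In the other direction, for fixed $\varepsilon>0$, one with $(n!)^\varepsilon$ faces needs $\exp(\Omega(n^\varepsilon))$ facets.
\end{example}

\section{Thetas}\label{sec:thetas}

We now move to diameters. The parameter that controls them measures how many elements can be attached, each on its own, both to a common lower component and to a common upper component.

\begin{definition}
A \defn{theta} of $P$ consists of pairwise disjoint sets $C,Z,D\subseteq E$ and elements $u\in C$ and $v\in D$ such that every $z\in Z$
\begin{itemize}
\item lies in the component of $u$ in $G^-(C+z)$, and
\item lies in the component of $v$ in $G^+(D+z)$.
\end{itemize}
Its \defn{width} is $|Z|$. We denote by $\kappa(P)\geq0$ the largest width of a theta of $P$.
\end{definition}

\begin{example}
For a graphical zonotope, two elements are dependent exactly when they are adjacent in the graph. A theta of width $k$ then gives a $K_{2,k}$ minor, and the diameter is the number of edges. Theorem~\ref{thm:diameter} can thus be seen as a submodular counterpart of the bound on the edge density of graphs without a $K_{2,k}$ minor~\cite{CRS11}. Thetas are also similar to the creatures of~\cite{ACDTTV22}, which force many minimal separators in a graph.
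\end{example}

\begin{proposition}\label{prop:theta_facets}
If $P$ has at most $N\geq1$ facets, then $\kappa(P)\leq\log_2N$.
\end{proposition}

\begin{proof}
Take a theta with $Z\neq\emptyset$. The elements $u$ and $v$ and the set $Z$ lie in one component $B$ of $P$. As $P$ is the product of its connected factors, two elements of $B$ are dependent given $S$ if and only if they are dependent given $S\cap B$. Intersecting $C$ and $D$ with $B$, we may therefore assume that $P$ is connected.

Let $Z'\subseteq Z$ and let $K$ be the component of $u$ in $G^-(C\cup Z')$. By monotonicity $K\supseteq Z'$, and the component $Y$ of $v$ in $G^+(E\setminus K)$ contains $Z\setminus Z'$. By Lemmas~\ref{lem:graphs} and~\ref{lem:facet}, the set $A:=E\setminus Y$ defines a facet, and $A\cap Z=Z'$. This gives $2^{|Z|}$ different facets.
\end{proof}

\begin{proposition}\label{prop:theta_simple}
If $P$ is simple and has a theta of width $k\geq1$, then it has a face combinatorially equivalent to the permutahedron of dimension $k-1$.
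\end{proposition}

\begin{proof}
Let $z,z'\in Z$ be distinct and let $C\subseteq S\subseteq (C\cup Z)\setminus\{z,z'\}$. We claim that $z$ and $z'$ are dependent given $S$. If not, Remark~\ref{rem:edges} gives a vertex $\bx$ at which $S+z$ and $S+z'$ are both tight. Let $\Gamma$ be the graph on $E$ that records the directions $\pm(\be_i-\be_j)$ of the edges at $\bx$. These directions are linearly independent since $P$ is simple, so $\Gamma$ is a forest. The direction space of a face containing $\bx$ is spanned by its edges at $\bx$. Hence each component of such a face induces a connected subgraph of $\Gamma$.

We apply this to $P_{S+z}$ and $P_{S+z'}$. The graph $\Gamma$ has a path from $z$ to $u$ inside $S+z$, and one from $u$ to $z'$ inside $S+z'$. Their union contains a path from $z$ to $z'$ whose interior is nonempty and contained in $S$. Likewise, $\Gamma$ has a path from $z$ to $v$ avoiding $S+z'$, and one from $v$ to $z'$ avoiding $S+z$. Their union contains a path from $z$ to $z'$ that avoids $S$. A forest cannot contain both paths, and the claim follows.

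Thus adjacent chambers of the braid fan of $\RR^Z$ always give different vertices of $P(f_{C,Z})$, whose normal fan is therefore the braid fan. By Proposition~\ref{prop:standard}, a translate of this polytope is a face of $P$: take the ordered partition formed by the singletons of $C$, then $Z$, then the remaining singletons.
\end{proof}

\section{Collisions}\label{sec:collisions}

In this section we fix $P=P(f)$ and write $\kappa:=\kappa(P)$. We also fix an arbitrary $\mathbf b\in\RR^E$, and let $(y_i)_{i\in E}$ be independent with $y_i$ uniform in the interval $I_i:=[b_i,b_i+1]$. Our goal is to bound the number of times that the optimal vertex changes when one coordinate runs through its interval while the others stay put.

\subsection{Rails}

\begin{definition}
A \defn{collision} is a tuple $\omega=(\alpha,j,z,\beta)$ such that $\alpha jz\beta$ is a word listing $E$. We call $j$ its \defn{moving letter} and $z$ its \defn{standing letter}. Its \defn{mirror} is $(\alpha,z,j,\beta)$. It is \defn{critical} if $j$ and $z$ are dependent given $\alpha$.

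The \defn{list of $j$} is the word obtained by sorting $E\setminus\{j\}$ by decreasing values of $y$. The \defn{rail of $j$} is the set of collisions $(\alpha,j,z,\beta)$ such that $\alpha z\beta$ is the list of $j$ and $y_z\in I_j$. The \defn{weight} $\mu(\omega)$ is the probability that $\omega$ lies on the rail of its moving letter.
\end{definition}

The standing letters on a rail are consecutive in the list, and we order the rail accordingly. For a set $\Omega$ of collisions, the total weight is
\begin{equation}\label{eq:weight}
\mu(\Omega)=\sum_{j\in E}\EE\big[\text{number of collisions of $\Omega$ on the rail of $j$}\big].
\end{equation}
Independence is used in this section only through the following symmetry.

\begin{lemma}\label{lem:mirror}
A collision and its mirror have the same weight.
\end{lemma}

\begin{proof}
Let $\pi_{\alpha,\beta}(t)$ be the probability that $y$ decreases along $\alpha\beta$, is greater than $t$ on $\alpha$, and is less than $t$ on $\beta$. Conditioning on $y_z=t$ gives
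\begin{equation}\label{eq:integral}
\mu(\alpha,j,z,\beta)=\int_{I_j\cap I_z}\pi_{\alpha,\beta}(t)\,dt,
\end{equation}
which is symmetric in $j$ and $z$.
\end{proof}

\subsection{Signatures}

To compare components we name them by one of their elements. Let $\prec$ be a total order on $E$, to be chosen in Lemma~\ref{lem:turns}.

\begin{definition}
For $i\notin C$, let $\low_i(C)$ be the $\prec$-least element of the component of $i$ in $G^-(C+i)$. For $i\notin D$, let $\upp_i(D)$ be the $\prec$-least element of the component of $i$ in $G^+(D+i)$.
\end{definition}

\begin{remark}\label{rem:sandwich}
By monotonicity, $\low_i(C)$ can only decrease as $C$ grows. Hence if $C_1\subseteq C\subseteq C_2$ and $\low_i(C_1)=\low_i(C_2)$, then $\low_i(C)$ has the same value. The same holds for $\upp_i$.
\end{remark}

\begin{definition}
A collision $(\alpha,j,z,\beta)$ is
\begin{itemize}
\item a \defn{turn} if $\low_j(\alpha+z)\neq\low_j(\alpha)$ or $\upp_j(\beta+z)\neq\upp_j(\beta)$,
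\item \defn{stable} if neither it nor its mirror is a turn, and \defn{unstable} otherwise,
\item a \defn{twin} if it is stable, $\low_j(\alpha)=\low_z(\alpha)$, and $\upp_j(\beta)=\upp_z(\beta)$.
\end{itemize}
Its \defn{signature} is the pair $(\low_j(\alpha),\upp_j(\beta))$.
\end{definition}

\begin{remark}\label{rem:twin}
The mirror of a twin is a twin with the same signature $(u,v)$. We have $u\in(\alpha+j)\cap(\alpha+z)=\alpha$, and similarly $v\in\beta$. In particular a twin gives a theta with $Z=\{j,z\}$, so there are no twins when $\kappa=0$.
\end{remark}

\begin{lemma}\label{lem:critical}
Every critical collision is either unstable or a twin.
\end{lemma}

\begin{proof}
If $j$ and $z$ are dependent given $\alpha$, they are adjacent in both $G^-(\alpha+j+z)$ and $G^+(\beta+j+z)$. Thus $\low_j(\alpha+z)=\low_z(\alpha+j)$ and $\upp_j(\beta+z)=\upp_z(\beta+j)$. For a stable collision these are the two equalities that define a twin.
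\end{proof}

\begin{lemma}\label{lem:turns}
There is an order $\prec$ for which the turns have total weight at most $2n\ln n$.
\end{lemma}

\begin{proof}
Choose $\prec$ uniformly at random, and fix $j$ together with its list. As $\alpha$ runs through the prefixes of the list, the component of $j$ in $G^-(\alpha+j)$ grows. When its size goes from $m$ to $m'$, its least element changes with probability $1-m/m'\leq\ln(m'/m)$. So $\low_j$ changes at most $\ln n$ times in expectation. The same holds for $\upp_j$ along the suffixes. By~\eqref{eq:weight}, the average over $\prec$ of the weight of the turns is at most $2n\ln n$.
\end{proof}

We fix such an order for the rest of the section.

\begin{definition}
A \defn{run} of a rail is the set of all its twins with one given signature, when this set is nonempty. The \defn{range} of the run consists of all collisions of the rail from its first twin to its last twin, inclusive.
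\end{definition}

By Remark~\ref{rem:sandwich}, all collisions in a range have the same signature. So the ranges on a rail are disjoint. Moreover, the signature cannot change along a stretch of the rail that contains no turn, so any two ranges are separated by a turn. Let $U$ be the weight of the unstable collisions, and let $R$ be the expected total number of runs on the $n$ rails. Lemmas~\ref{lem:mirror} and~\ref{lem:turns} give
\begin{equation}\label{eq:UR}
U\leq4n\ln n\qquad\text{and}\qquad R\leq n+2n\ln n.
\end{equation}

\subsection{Counting Twins}

The standing letters of a run are all attached to the same $u$ and $v$. They need not form a theta, because each may be attached only thanks to the others. The next definition singles out the letters whose attachments survive for some time in both directions. Time has to be measured in a way that does not distinguish a collision from its mirror. Fix an integer $s\geq1$.

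\begin{definition}\label{def:anchored}
Let $\omega=(\alpha,j,z,\beta)$ be a twin with signature $(u,v)$. A letter $w$ of $\alpha$ or $\beta$ is \defn{marked} in $\omega$ if, writing $\alpha jz\beta=\gamma w\eta$, we have $\low_w(\gamma)=u$ and $\upp_w(\eta)=v$.

Suppose that $\alpha$ and $\beta$ each contain at least $s$ marked letters. Let $\alpha^\circ$ be the part of $\alpha$ strictly before its $s$-th marked letter from the right. Let $\beta^\circ$ be the part of $\beta$ strictly after its $s$-th marked letter from the left. A letter $i\in\{j,z\}$ is \defn{anchored} in $\omega$ if
\[
\low_i(\alpha^\circ)=u\qquad\text{and}\qquad\upp_i(\beta^\circ)=v.
\]
If $\alpha$ or $\beta$ contains fewer than $s$ marked letters, neither $j$ nor $z$ is anchored.
\end{definition}

The letters $j$ and $z$ lie together in $\gamma$ or together in $\eta$. Therefore $\omega$ and its mirror have the same marked letters and the same anchored letters. The next two lemmas show that along a long run the moving letter is almost always anchored, while the standing letter rarely is. In both proofs we denote the twins of the run by $\omega_c=(\alpha_c,j,z_c,\beta_c)$ for $c=1,\ldots,m$, in order, and their signature by $(u,v)$.

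\begin{lemma}\label{lem:moving}
The moving letter is anchored in all but at most $2s$ twins of a run.
\end{lemma}

\begin{proof}
We first check that $z_a$ is marked in $\omega_c$ for $a\neq c$. If $a<c$, the letters before $z_a$ in $\alpha_cjz_c\beta_c$ form $\alpha_a$, and those after it form $\beta_a+j$. As $\omega_a$ is a twin, $\low_{z_a}(\alpha_a)=u$ and $\upp_{z_a}(\beta_a+j)=\upp_{z_a}(\beta_a)=v$. If $a>c$, the two sets are $\alpha_a+j$ and $\beta_a$, and the argument is the same.

Now let $s<c\leq m-s$. Then $\alpha_c$ and $\beta_c$ each contain at least $s$ marked letters, and
\[
\alpha_{c-s}\subseteq\alpha_c^\circ\subseteq\alpha_c,\qquad \beta_{c+s}\subseteq\beta_c^\circ\subseteq\beta_c.
\]
We have $\low_j(\alpha_{c-s})=\low_j(\alpha_c)=u$ and $\upp_j(\beta_{c+s})=\upp_j(\beta_c)=v$. By Remark~\ref{rem:sandwich}, $j$ is anchored in $\omega_c$.
\end{proof}

\begin{lemma}\label{lem:standing}
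Suppose that exactly $h$ collisions in the range of a run are twins or unstable. Then the standing letter is anchored in at most $\kappa\lceil h/s\rceil$ twins of the run.
\end{lemma}

\begin{proof}
Let $X$ be the set of standing letters of these $h$ collisions. We claim that if $(\alpha,j,w,\beta)$ lies in the range and $w$ is marked in some $\omega_c$, then $w\in X$. Indeed, being marked means that $(u,v)$ equals
\[
(\low_w(\alpha),\upp_w(\beta+j))\qquad\text{or}\qquad(\low_w(\alpha+j),\upp_w(\beta)),
\]
according to whether $w$ comes before or after $z_c$. If $(\alpha,j,w,\beta)$ is stable, both pairs equal $(\low_w(\alpha),\upp_w(\beta))$. Its signature is also $(u,v)$, since it lies in the range. So it is a twin, which proves the claim.

Order $X$ as in the list of $j$, and cut it into $\lceil h/s\rceil$ groups of at most $s$ consecutive elements. Fix a group. Let $C$ be the part of the list before its first letter, and $D$ the part after its last letter. Let $Z$ be the set of those $z_c$ in the group that are anchored in $\omega_c$.

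Take $z_c\in Z$. By the claim, the letters of $\alpha_c\setminus C$ that are marked in $\omega_c$ belong to the group. There are at most $s-1$ of them, because the group also contains $z_c$. Hence $\alpha_c^\circ\subseteq C\subseteq\alpha_c$, and Remark~\ref{rem:sandwich} gives $\low_{z_c}(C)=u$. As $u\neq z_c$ by Remark~\ref{rem:twin}, we have $u\in C$. Symmetrically, $\upp_{z_c}(D)=v$ and $v\in D$. Thus if $Z$ is nonempty, then $C,Z,D$ form a theta with $u$ and $v$. We conclude that $|Z|\leq\kappa$ for each group.
\end{proof}

Since the weight does not see which letter moves, the two lemmas are compatible only if twins are scarce.

\begin{theorem}\label{thm:collisions}
For every $\mathbf b\in\RR^E$, the critical collisions have total weight at most
\[
W(P):=(20\kappa+8)\,n\,(1+\ln n).
\]
\end{theorem}

\begin{proof}
Let $T$ be the weight of the twins. We claim that $T\leq10\kappa R+U$. If $\kappa=0$, then $T=0$ by Remark~\ref{rem:twin}. Otherwise take $s:=2\kappa$. Let $T_{\mathrm{mov}}$ (resp.\ $T_{\mathrm{st}}$) be the weight of the twins whose moving (resp.\ standing) letter is anchored. Summing Lemmas~\ref{lem:moving} and~\ref{lem:standing} over all runs and using~\eqref{eq:weight}, we get
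\[
T\leq T_{\mathrm{mov}}+2sR\qquad\text{and}\qquad T_{\mathrm{st}}\leq\frac{\kappa}{s}(T+U)+\kappa R.
\]
Taking mirrors exchanges these two sets of twins, so $T_{\mathrm{mov}}=T_{\mathrm{st}}$ by Lemma~\ref{lem:mirror}. Therefore $T\leq\frac12(T+U)+5\kappa R$, which is the claim. By Lemma~\ref{lem:critical} and~\eqref{eq:UR}, the critical collisions have weight at most
\[
T+U\leq10\kappa\,(n+2n\ln n)+8n\ln n\leq W(P).\qedhere
\]
\end{proof}

\section{Diameters}\label{sec:diameter}

We now join an arbitrary vertex to a random one. Let $\bxi$ be uniform in $[0,1]^E$, and denote by $\bv(\bxi)$ the vertex of $P$ that maximizes it, which is almost surely unique.

\begin{proposition}\label{prop:random_vertex}
For every vertex $\mathbf p$ of $P$, the expected distance from $\mathbf p$ to $\bv(\bxi)$ in the graph of $P$ is at most $\frac12W(P)(1+\ln n)$.
\end{proposition}

\begin{proof}
Write $\mathbf p=\bv(w)$, and let $\mathbf a\in[0,1]^E$ take the values $1,\frac{n-2}{n-1},\ldots,\frac1{n-1},0$ along $w$. We follow the objective $\lambda\mathbf a+\bxi$ as $\lambda$ decreases from $n-1$ to $0$. Almost surely its coordinates are initially ordered as in $w$, and no two pairs of coordinates are tied for the same $\lambda$. By Remark~\ref{rem:edges}, the optimal vertex walks from $\mathbf p$ to $\bv(\bxi)$. It uses one edge for each tie between two elements that are dependent given the set of elements with larger coordinates.

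Two elements $j$ and $z$ are tied for at most one $\lambda$. They are tied at time $\lambda$ with common value $t$ exactly when $\xi_j=t-\lambda a_j$ and $\xi_z=t-\lambda a_z$. This change of variables has Jacobian $|a_j-a_z|$. Comparing with~\eqref{eq:integral}, the pair $\{j,z\}$ contributes an edge with probability
\[
|a_j-a_z|\int_0^{n-1}\mu_{jz}(\lambda)\,d\lambda,
\]
where $\mu_{jz}(\lambda)$ is the weight, for $\mathbf b=\lambda\mathbf a$, of the critical collisions with moving letter $j$ and standing letter $z$.

If $\mu_{jz}(\lambda)>0$, the intervals $I_j$ and $I_z$ meet, and so $|a_j-a_z|\leq\min(1,1/\lambda)$. By Lemma~\ref{lem:mirror} and Theorem~\ref{thm:collisions}, the sum of $\mu_{jz}(\lambda)$ over unordered pairs is at most $\frac12W(P)$ for each $\lambda$. The expected length of the walk is therefore at most
\[
\frac{W(P)}2\int_0^{n-1}\min(1,1/\lambda)\,d\lambda\leq\frac{W(P)}2(1+\ln n).\qedhere
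\]
\end{proof}

\begin{theorem}\label{thm:diameter}
Every generalized permutahedron $P\subset\RR^n$ satisfies
\[
\diam(P)\leq(20\kappa(P)+8)\,n\,(1+\ln n)^2.
\]
In particular, if $P$ has at most $N\geq1$ facets, then $\diam(P)\leq(20\log_2N+8)\,n\,(1+\ln n)^2$.
\end{theorem}

\begin{proof}
The distance between two vertices is at most the sum of their distances to $\bv(\bxi)$. We take expectations and apply Propositions~\ref{prop:random_vertex} and~\ref{prop:theta_facets}.
\end{proof}

Proposition~\ref{prop:theta_simple} now shows that in the simple case, a diameter far above linear can only come from large permutahedra.

\begin{corollary}\label{cor:simple}
Let $P\subset\RR^n$ be a simple generalized permutahedron, and let $p$ be the largest dimension of a face combinatorially equivalent to a permutahedron. Then $\kappa(P)\leq p+1$, and
\[
\diam(P)\leq(20p+28)\,n\,(1+\ln n)^2.
\]
\end{corollary}

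\begin{remark}
The proof is effective. It performs at most $n(n-1)$ adjacent transpositions, so $O(n^2)$ evaluations of $f$ produce a walk between $\bv(w)$ and $\bv(w')$ whose expected length satisfies these bounds. Neither the facets nor the thetas have to be known.
\end{remark}

\begin{remark}
Boundedness is essential in Theorem~\ref{thm:diameter}. Let $n=2m$. Keep only the inequalities of the permutahedron indexed by the union of an initial segment of $1,\ldots,m$ with an initial segment of $m+1,\ldots,2m$. The resulting unbounded polyhedron has fewer than $(m+1)^2$ facets. Its normal fan consists of the braid chambers given by the shuffles of these two words, so its graph has diameter $m^2$.
\end{remark}

\section{Extremal Permutreehedra}\label{sec:sharp}

We return to permutreehedra to show that our bounds have the right order. We only need the decorations in which every node has either one parent and one child, or two of each. Let $j_1<\cdots<j_{t-1}$ be the nodes of the second kind in $\{2,\ldots,n-1\}$, and put $j_0:=1$ and $j_t:=n$.

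In the corresponding permutree congruence, two adjacent letters of a permutation can be exchanged exactly when some $j_a$ lies strictly between their values~\cite{PP18}. The normal fan of the permutreehedron is therefore cut out by the hyperplanes $x_i=x_{i'}$ with $j_{a-1}\leq i<i'\leq j_a$ for some $a$. Thus the permutreehedron is combinatorially the product of permutahedra of dimensions $j_a-j_{a-1}$. These dimensions form an arbitrary composition of $n-1$.

\begin{theorem}\label{thm:sharp}
For $n\geq2$ and $2n\leq N\leq2^n$, there is a permutreehedron in $\RR^n$ with at most $N$ facets, at least $\big(\frac1{36}\ln(\ee N/n)\big)^n$ vertices, and diameter at least $\frac{n-1}4\log_2(N/n)$.
\end{theorem}

\begin{proof}
Let $k:=\lfloor\log_2(N/n)\rfloor$, so that $1\leq k\leq n-1$. Write $n-1=qk+r$ with $0\leq r<k$. We take $q$ factors of dimension $k$, and one of dimension $r$ if $r>0$.

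A permutahedron of dimension $d\leq k$ has $2^{d+1}-2\leq d\,2^k$ facets. So the product has at most $n2^k\leq N$ facets.

The same permutahedron has $(d+1)!\geq k^d\ee^{-k}$ vertices. Since $(q+1)k\leq2n$ and $k\leq2^n$, the product has at least $k^{n-1}\ee^{-2n}\geq(k/(2\ee^2))^n$ vertices. Now $\ln(\ee N/n)\leq1+(k+1)\ln2\leq(1+2\ln2)k$ and $2\ee^2(1+2\ln2)<36$, which gives the stated number.

Finally, the diameter is at least $q\binom{k+1}2$. We conclude since $qk\geq\frac{n-1}2$ and $k+1\geq\log_2(N/n)$.
\end{proof}

\section{Types \texorpdfstring{$B$}{B} and \texorpdfstring{$D$}{D}}\label{sec:typeB}

We now treat the other classical Coxeter types, where generalized permutahedra were studied in~\cite{ACEP20}.

\begin{definition}
A \defn{generalized permutahedron of type $B$} is a polytope in $\RR^n$ whose edges are parallel to vectors $\be_i$ or $\be_i\pm\be_j$. Equivalently, its normal fan coarsens the fan of the hyperplanes $x_i=0$ and $x_i=\pm x_j$.
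\end{definition}

This class contains the generalized permutahedra of types $A$, $C$, and $D$.

\begin{theorem}\label{thm:typeB}
A generalized permutahedron of type $B$ in $\RR^n$ with at most $N$ facets, where $N\geq n\geq2$, has at most $\big(24\ln(\ee N/n)\big)^n$ vertices and diameter at most $(60\log_2N+24)\,n\,(1+\ln n)^2$.
\end{theorem}

\begin{proof}
Call the polytope $Q$. For $\sigma\in\{\pm1\}^n$, let $Q_\sigma$ be its face maximizing $\sigma$. The edges of $Q_\sigma$ are orthogonal to $\sigma$, hence parallel to vectors $\sigma_i\be_i-\sigma_j\be_j$. After multiplying each coordinate $x_i$ by $\sigma_i$, the face $Q_\sigma$ is thus a generalized permutahedron, with at most $N$ facets.

Let $\bxi$ have distinct positive coordinates, and let $\bv(\sigma,\bxi)$ be the vertex of $Q$ maximizing $(\sigma_i\xi_i)_i$. This objective lies in an open chamber whose closure contains $\sigma$. So $\bv(\sigma,\bxi)$ lies in $Q_\sigma$, and after the change of signs it is the vertex of $Q_\sigma$ maximizing $\bxi$. Every vertex of $Q$ has this form, so Theorem~\ref{thm:faces} gives the bound on vertices.

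For the diameter, put $W:=(20\log_2N+8)\,n\,(1+\ln n)$. Take vertices $\mathbf p\in Q_\varepsilon$ and $\mathbf p'\in Q_{\varepsilon'}$, and let $\bxi$ be uniform in $[0,1]^n$. By Propositions~\ref{prop:theta_facets} and~\ref{prop:random_vertex}, the expected distances from $\mathbf p$ to $\bv(\varepsilon,\bxi)$ and from $\mathbf p'$ to $\bv(\varepsilon',\bxi)$ add up to at most $W(1+\ln n)$. It remains to change the signs.

Let $\rho_j(\sigma)$ be the expected number of critical collisions on the rail of $j$, for $Q_\sigma$ and $\mathbf b=\mathbf 0$. Then $\rho_j(\sigma)\leq n$, and $\sum_j\rho_j(\sigma)\leq W$ by Theorem~\ref{thm:collisions}. Suppose that $\sigma$ and $\sigma'$ differ only at $j$. We move $\xi_j$ below all other coordinates, cross the hyperplane $x_j=0$, and move $\xi_j$ back. This shows that the expected distance from $\bv(\sigma,\bxi)$ to $\bv(\sigma',\bxi)$ is at most $\rho_j(\sigma)+1+\rho_j(\sigma')$.

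We change the signs in a random order. Choose times $t_1,\ldots,t_n$ uniformly in $[0,1]$, independently of each other and of $\bxi$. Let $\sigma(t)_j$ be $\varepsilon_j$ if $t<t_j$ and $\varepsilon'_j$ otherwise. The expected sum over $j$ of the value of $\rho_j$ just before time $t_j$ is
\[
\int_0^1\sum_j\EE\big[\rho_j(\sigma(t))\,\big|\,t_j>t\big]\,dt\leq\int_0^1\min\Big(n^2,\frac W{1-t}\Big)\,dt\leq n+W\ln n.
\]
The same bound holds for the values just after the times $t_j$. In total, the distance from $\mathbf p$ to $\mathbf p'$ is at most $W(1+\ln n)+n+2(n+W\ln n)\leq3W(1+\ln n)$.
\end{proof}

\section{Perspectives and Conjectures}\label{sec:perspectives}

One factor $\ln n$ in Theorem~\ref{thm:diameter} comes from the turns, and the other from the scales of the parameter $\lambda$. We know no example that requires either of them on top of $\log N$.

\begin{conjecture}
A generalized permutahedron in $\RR^n$ with at most $N$ facets, where $N\geq2n$, has diameter $O(n\log(N/n))$. That is, the permutreehedra of Theorem~\ref{thm:sharp} are extremal up to a constant factor.
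\end{conjecture}

\begin{perspective}
Our bound on the diameter depends only on $\kappa(P)$, while our bound on faces uses the number of facets. Is the number of vertices at most $c^n$ for a constant $c$ depending only on $\kappa(P)$? By Proposition~\ref{prop:theta_simple}, the simple generalized permutahedra that avoid a fixed permutahedron as a face would then have exponentially many vertices, as associahedra do.
\end{perspective}

\begin{perspective}
The $s$-permutahedra of~\cite{T23} are realized, for $s$ without zeros, as polytopal complexes with edge directions $\be_i-\be_j$. It would be interesting to find the analogues of Theorems~\ref{thm:faces} and~\ref{thm:diameter} for complexes of this kind.
\end{perspective}

\begin{thebibliography}{ACDTTV22}

\bibitem[AA23]{AA23} M.~Aguiar and F.~Ardila. \emph{Hopf monoids and generalized permutahedra}. Mem. Amer. Math. Soc. 289, 2023. Numbering as in arXiv:1709.07504.

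\bibitem[ACDTTV22]{ACDTTV22} T.~Abrishami, M.~Chudnovsky, C.~Dibek, S.~Thomass\'e, N.~Trotignon, and K.~Vu\v{s}kovi\'c. Graphs with polynomially many minimal separators. \emph{J. Combin. Theory Ser. B} 152, 2022.

\bibitem[ACEP20]{ACEP20} F.~Ardila, F.~Castillo, C.~Eur, and A.~Postnikov. Coxeter submodular functions and deformations of Coxeter permutahedra. \emph{Adv. Math.} 365, 2020.

\bibitem[BR13]{BR13} T.~Brunsch and H.~R\"oglin. Finding short paths on polytopes by the shadow vertex algorithm, 2013. arXiv:1304.7235.

\bibitem[C97]{C97} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. System Sci.} 55, 1997.

\bibitem[CLP18]{CLP18} J.~Cardinal, S.~Langerman, and P.~P\'erez-Lantero. On the diameter of tree associahedra. \emph{Electron. J. Combin.} 25, 2018.

\bibitem[CPV22]{CPV22} J.~Cardinal, L.~Pournin, and M.~Valencia-Pabon. Diameter estimates for graph associahedra. \emph{Ann. Comb.} 26, 2022.

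\bibitem[CRS11]{CRS11} M.~Chudnovsky, B.~Reed, and P.~Seymour. The edge-density for $K_{2,t}$ minors. \emph{J. Combin. Theory Ser. B} 101, 2011.

\bibitem[CS23]{CS23} J.~Cardinal and R.~Steiner. Shortest paths on polymatroids and hypergraphic polytopes, 2023. arXiv:2311.00779.

\bibitem[DH16]{DH16} D.~Dadush and N.~H\"ahnle. On the shadow simplex method for curved polyhedra. \emph{Discrete Comput. Geom.} 56, 2016.

\bibitem[E70]{E70} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and their Applications}. Gordon and Breach, 1970.

\bibitem[F05]{F05} S.~Fujishige. \emph{Submodular Functions and Optimization}, second edition. Elsevier, 2005.

\bibitem[M70]{M70} P.~McMullen. The maximum numbers of faces of a convex polytope. \emph{Mathematika} 17, 1970.

\bibitem[MP15]{MP15} T.~Manneville and V.~Pilaud. Graph properties of graph associahedra. \emph{S\'em. Lothar. Combin.} 73, 2015.

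\bibitem[MPSSW09]{MPSSW09} J.~Morton, L.~Pachter, A.~Shiu, B.~Sturmfels, and O.~Wienand. Convex rank tests and semigraphoids. \emph{SIAM J. Discrete Math.} 23, 2009.

\bibitem[P09]{P09} A.~Postnikov. Permutohedra, associahedra, and beyond. \emph{Int. Math. Res. Not.}, 2009.

\bibitem[P14]{P14} L.~Pournin. The diameter of associahedra. \emph{Adv. Math.} 259, 2014.

\bibitem[PP18]{PP18} V.~Pilaud and V.~Pons. Permutrees. \emph{Algebr. Comb.} 1, 2018.

\bibitem[PRW08]{PRW08} A.~Postnikov, V.~Reiner, and L.~Williams. Faces of generalized permutohedra. \emph{Doc. Math.} 13, 2008.

\bibitem[PS19]{PS19} V.~Pilaud and F.~Santos. Quotientopes. \emph{Bull. Lond. Math. Soc.} 51, 2019.

\bibitem[STT88]{STT88} D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston. Rotation distance, triangulations, and hyperbolic geometry. \emph{J. Amer. Math. Soc.} 1, 1988.

\bibitem[T92]{T92} D.~M. Topkis. Paths on polymatroids. \emph{Math. Programming} 54, 1992.

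\bibitem[T23]{T23} D.~Tamayo Jim\'enez. \emph{Combinatorics of Permutreehedra and Geometry of $s$-Permutahedra}. PhD thesis, Universit\'e Paris-Saclay, 2023. arXiv:2310.19732.

\end{thebibliography}
\end{document}
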